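# Quantum Turing machines have quasilinear-size circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao showed in 1993 that t steps of a quantum Turing machine (QTM) can be simulated by a quantum circuit of size O(t²). We reduce this to O(t log² t). The simulation is exact, leaves no garbage, and works for any number of tapes. It yields oblivious two-tape and universal simulations with polylogarithmic slowdown. We also prove that, unlike the classical Pippenger–Fischer simulation, no such simulation can work on-line: t rounds of coherent access to a tape need Ω(t²) gates exactly, and Ω(t^{3/2}) gates with constant error.

## 1. Introduction

### 1.1 The problem and previous results

A classical multitape machine running for t steps can be simulated on two tapes in time O(t log t) (Hennie and Stearns [11]). The simulation can be made oblivious, which gives circuits of size O(t log t) (Pippenger and Fischer [16]).

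For QTMs, whose heads move in superposition, the known bounds are polynomially worse.

- Yao [19] obtained circuits of size O(t²) for one tape.
- Nishimura and Ozawa [15] extended his construction to k tapes, with size O(t^{k+1}).
- Molina and Watrous [13] obtained size O(t²) and depth O(t) for one tape, and also treated multidimensional tapes. Gurevich and Blass [9] gave simpler circuits.
- Wang and Ying [17] simulate QTMs on classically controlled quantum random access machines in time t² polylog(t/ε).
- Yamakami [18] raised the question of the degrees of the polynomial overheads between QTM variants. His reduction to unidirectional machines is quadratic, as is his reduction of the number of tapes.

To my knowledge, no subquadratic circuit simulation was known, even for one tape and bounded error.

The classical proofs do not carry over, because their memory layout depends on how the head reached its position. Two paths leading to the same configuration leave the simulator in different states, so they no longer interfere.

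### 1.2 Model

A k-tape QTM M has a finite control and k two-way infinite tapes over a finite alphabet. Its evolution is a unitary operator

$$U=\sum_{\mu\in\{-1,0,1\}^k}S^\mu A_\mu .$$

Here A_μ is a fixed matrix acting on the control and the k scanned cells, and S^μ adds μ to the vector of head positions. This is the general model of [15, 18], in which heads may stay still. A QTM is *unidirectional* if the control state it enters determines the move.

Let H_t be the span of the configurations with all heads at 0 and all nonblank cells in [−t,t]. We encode a configuration by its control state, its head positions in binary, and the contents of the cells in [−t,t]. The blank is encoded by zeros.

Implied constants may depend on M. The exponents in "polylog" do not. Approximations are up to a global phase.

### 1.3 New results

**Theorem 1 (circuits).** For every k-tape QTM M there is a gate G_M on O(1) qubits with the following property. For every t ≥ 2 there is a circuit C_t over {NOT, CNOT, Toffoli, G_M} such that

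$$C_t(\psi\otimes|0\cdots0\rangle)=(U^t\psi)\otimes|0\cdots0\rangle\qquad\text{for all }\psi\in H_t .$$

It has O(t) qubits and **O(t log² t) gates**, of which O(t) are G_M. It can be printed in time t polylog t. Over Clifford+T, error ε is achieved with O(t log² t + t log(1/ε)) gates.

**Theorem 2 (two tapes and universality).**

(a) For every M there is a unidirectional two-tape QTM that, given t and an encoded ψ ∈ H_t, produces U^tψ exactly in t polylog t steps. Its head positions are deterministic and independent of ψ.

(b) A single such machine does this for every M with algebraic amplitudes, to within error ε, in O(t polylog(t/ε)) steps. It is given t, ε and a finite description of M.

So for unidirectionality, and for the number of tapes when it is at least two, the degree in Yamakami's question is 1.

**Theorem 3 (higher dimensions).** For a QTM with d-dimensional tapes, d ≥ 2, t steps can be simulated exactly by circuits of size t^{2−1/d} polylog t.

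This is the exponent of the classical simulation in [16].

The Pippenger–Fischer simulation is also *on-line*: it answers each tape command before receiving the next. That property has no quantum analogue. Section 6 defines the model for the following theorem.

**Theorem 4 (on-line lower bound).** Let 0 ≤ ε ≤ 1/3. Every on-line simulation of t rounds of a tape with error ε has

$$\Omega\big(t\cdot\min\{t,\sqrt{t/\varepsilon}\}\big)$$

gates. For ε = 0 the bound is Ω(t²).

I do not determine whether O(t log² t) in Theorem 1 can be lowered to O(t log t).

### 1.4 Method

The starting point is the *worst-path principle* of Chardonnet, Hainry, Péchoux and Vinet [7] for quantum term rewriting. A superposition costs as much as its worst classical path, and a numerical interpretation of classical states bounds that cost. Their compiler makes orthogonal branches share one subcircuit, following [10]. It requires the branches to have the same classical structure, which fails when heads are in superposition.

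We choose an interpretation Φ whose increment *equals* the delay assigned to each transition, and we use it as a schedule. A branch whose counts of left and right moves form the vector n takes its next step at circuit time Φ(n).

All branches share the same gates, although at a given moment they have simulated different numbers of steps. The circuit's length is set by the worst path. Branches that must interfere have the same n, so they meet at the same moment and in the same layout.

The multiscale storage descends from [11, 16]. The need for history independence is familiar from quantum data structures [1, 20]. Calling subroutines of different costs at different rates also appears in the bounded-error composition theorems of [3].

We use two standard facts due to Bennett [4]. In both, scratch qubits are returned to zero.

- **(B1)** If f has a Boolean circuit of size s, then |x,y⟩ ↦ |x,y⊕f(x)⟩ takes O(s) NOT, CNOT and Toffoli gates.
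- **(B2)** If f is injective on a set X, and f and its inverse have circuits of size s, then |x⟩ ↦ |f(x)⟩ on X takes O(s) such gates.

## 2. A normal form

Call a unitary *local* if it acts only on the control and the scanned cells. Put E = {1,…,k} × {+,−}.

A *simple machine* has a control register e with values in E, and has evolution W = SG. Here G is a local unitary, and S moves head i by ±1 when e = (i,±).

**Lemma 5.** For every M there are a simple machine and a constant c ≥ 2 such that W^c ι = ι U. The map ι sends cell u to cell 2u, leaves odd cells blank, doubles the head positions, and sets the extra control registers to fixed values. On states in the image of ι, the order in which the heads move is fixed. If M has algebraic amplitudes, then G has algebraic entries.

*Proof.* Apply U to a state with all heads at 0. The terms for different μ are orthogonal, so Σ_μ A_μ†A_μ = I. Add a control register with basis {|μ⟩}. There is then a local unitary V with

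$$V(|0\rangle\varphi)=\sum_\mu|\mu\rangle A_\mu\varphi .$$

Let Y = Σ_μ |μ⟩⟨μ| ⊗ S^μ. Choose an integer m such that θ = π/(4m+2) satisfies 3^k sin²θ ≤ 1. Add one more qubit. Choose a unitary F on the two new registers with ⟨0,0|F|μ,0⟩ = sin θ for every μ.

Put Z = FYV, and let Π project the new registers onto |0,0⟩. Then

$$\Pi Z\Pi=\sin\theta\;|0,0\rangle\langle0,0|\otimes U .$$

We now apply oblivious amplitude amplification [6]. For a unit vector ψ, let α = |0,0⟩ψ and β = |0,0⟩Uψ. The last equation and its adjoint give

$$Z\alpha=\sin\theta\,\beta+\cos\theta\,\beta^\perp,\qquad Z^\dagger\beta=\sin\theta\,\alpha+\cos\theta\,\alpha^\perp ,$$

where Πα^⊥ = Πβ^⊥ = 0. Thus Z maps span(α,α^⊥) onto span(β,β^⊥).

Let R = 2Π − I. On the second plane, −R is the reflection about β^⊥, and ZRZ† is the reflection about Zα. Their product is a rotation by 2θ. Since (2m+1)θ = π/2,

$$(-ZRZ^\dagger R)^m Z\alpha=\beta .$$

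So U is implemented exactly by a fixed sequence of local unitaries and moves. Each move shifts one specified head by an amount in {−1,0,1} read from the control.

On the stretched tape, replace a move by +1, 0 or −1 with the two unit moves (+,+), (+,−) or (−,−), respectively. Before each unit move, load e by a permutation of the control states, and unload it afterwards. Take (1,−) as the resting value of e, and append the fixed moves (1,+), (1,−).

The sequence now has the form (SG_{c−1})⋯(SG_0). Add a counter modulo c and put G = Σ_j |j+1⟩⟨j| ⊗ G_j. Completing V and F by Gram–Schmidt preserves algebraicity. ∎

## 3. Proof of Theorem 1

We simulate N = ct steps of the simple machine. Let L = ⌈log₂(N+1)⌉.

For e ∈ E, let n_e count the moves of type e made so far. Write n = (n_e) and |n| = Σ_e n_e, and let 1_e be the unit vector at e. Head i is at position

$$p_i(n)=n_{i,+}-n_{i,-}.$$

### 3.1 A layout that depends only on n

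Let I_j = {u ∈ ℤ : |u| < 2^j}. Each tape is stored in an array of constant-size *slots* indexed by I_L. In the *natural order*, slot u holds cell u.

For 0 ≤ j < L, let ρ_{i,j} rotate the slots I_{j+1} of array i cyclically, so that slot u receives the old content of slot u+2^j. Define

$$b_{i,j}(n)=\mathrm{bit}_j(n_{i,+})-\mathrm{bit}_j(n_{i,-})\in\{-1,0,1\},$$

$$\Lambda_j(n)=\prod_i\rho_{i,j}^{\,b_{i,j}(n)},\qquad \Lambda(n)=\Lambda_0(n)\Lambda_1(n)\cdots\Lambda_{L-1}(n).$$

We call j the *level*. The highest level is applied first.

**Lemma 6.** If Λ(n) is applied to arrays in natural order, then slot 0 of array i holds cell p_i(n).

*Proof.* We show by downward induction on j that, after levels L−1,…,j, each slot u ∈ I_j holds cell

$$u+\sum_{l\ge j}2^l b_{i,l}(n).$$

This is trivial for j = L. If u ∈ I_j, then u + 2^j b_{i,j}(n) lies in I_{j+1}. So level j gives slot u the content of that slot, without wrapping around, which proves the induction step. For j = 0 the sum equals p_i(n). ∎

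Let v(x) be the largest j such that 2^j divides x+1. Suppose |n| < N, and put n′ = n+1_e and v = v(n_e). Then v < L, and incrementing n_e changes only bits 0,…,v. Hence

$$\Lambda(n')\Lambda(n)^{-1}=\Lambda_0(n')\cdots\Lambda_v(n')\;\Lambda_v(n)^{-1}\cdots\Lambda_0(n)^{-1}.\tag{1}$$

A move therefore consists of undoing levels 0,…,v and then redoing levels v,…,0.

### 3.2 A schedule that depends only on n

The circuit is a sequence of *ticks*. Gates for level j appear only at ticks divisible by

$$P_j=\lceil 2^j/L\rceil .$$

A move that increments a counter from x to x+1 is given exactly

$$w(x)=2\sum_{j\le v(x)}P_j$$

ticks. With v = v(x), split {0,…,w(x)−1} into consecutive intervals of lengths

$$P_0,P_1,\dots,P_v,\;P_v,\dots,P_1,P_0 .$$

The first v+1 are the *undo intervals* of levels 0,…,v. The others are the *redo intervals* of levels v,…,0.

Define the interpretation

$$\Phi(n)=\sum_{e}\sum_{x<n_e}w(x)=2\sum_e\sum_{j<L}P_j\lfloor n_e/2^j\rfloor .$$

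It satisfies

$$\Phi(n+1_e)=\Phi(n)+w(n_e),\qquad \Phi(n)\le 2|n|\sum_{j<L}\Big(\frac1L+2^{-j}\Big)\le 6|n| .\tag{2}$$

The first relation will preserve interference. The second bounds the worst path.

### 3.3 The circuit

Besides the arrays and the control, the circuit stores n and a timer r. Both start at zero, and together they take O(L) qubits. Call a basis state *active* if |n| < N.

Put T = 6N. For τ = 0,…,T−1, tick τ has three parts.

**(a)** If the state is active and r = 0, apply G to the control and to slot 0 of each array.

**(b)** For every j < L such that P_j divides τ, do the following if the state is active and j ≤ v(n_e). The intervals are those for x = n_e.

- If r is in the undo interval of level j, apply Λ_j(n)^{−1}.
- If r is in the redo interval of level j, apply Λ_j(n+1_e).

**(c)** If the state is active and r = w(n_e)−1, replace (n,r) by (n+1_e, 0). Otherwise replace r by r+1.

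Let G_M be G controlled by one qubit. We check that the three parts can be implemented without garbage, and we count gates.

The condition in (a) depends only on (n,r). The conditions and rotation exponents in (b) depend only on (e,n,r). Neither part changes the registers on which its conditions depend. So by (B1) the conditions can be computed, used as controls, and uncomputed.

The function w is a lookup in a table of L numbers of O(L) bits. All interval tests together need O(L) additions and comparisons of O(L)-bit numbers. The conditions therefore cost O(L²) gates per tick.

Part (c) is injective on triples (e,n,r) with |n| ≤ N and r < T. An output with r > 0 comes from (e,n,r−1). An output with r = 0 comes from (e, n−1_e, w(n_e−1)−1). By (B2), part (c) costs O(L²) gates.

A controlled rotation at level j takes O(2^j) controlled swaps. The total number of gates is

$$O(TL^2)+\sum_{j<L}\lceil T/P_j\rceil\,O(2^j)=O(TL^2+2^L)=O(t\log^2t).\tag{3}$$

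### 3.4 Correctness

Let Π_e project the move register onto the value e. For a word h = (e_1,…,e_s), let n(h) be its vector of letter counts. Define φ_h by

$$(S\Pi_{e_s}G)\cdots(S\Pi_{e_1}G)\,\iota\psi=|p(n(h))\rangle\otimes\varphi_h .$$

Thus φ_h is an unnormalized state of the control and the tapes, in natural order. We have

$$W^N\iota\psi=\sum_{h\in E^N}|p(n(h))\rangle\otimes\varphi_h .\tag{4}$$

In the circuit, expand each application of G as Σ_e Π_eG. Only G changes e, and part (c) updates (n,r) as a function of (e,n,r). So at any moment the circuit's state is a sum of terms, each labelled by the word of moves it has chosen so far. Each term has definite values of n and r.

**Lemma 7.** Let |h| ≤ N and n = n(h). After exactly Φ(n) ticks, the term labelled h equals

$$|n,\;r=0\rangle\otimes\Lambda(n)\varphi_h .$$

*Proof.* This holds for the empty word. Assume it for h, with |h| < N.

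At tick Φ(n), part (a) applies G. By Lemma 6, it acts on the scanned cells. The term labelled he therefore has data Λ(n)φ_{he}.

This term has timer value r during tick Φ(n)+r, for 0 ≤ r < w(n_e). Part (a) does not act on it again in this period.

Any P_j consecutive integers contain exactly one multiple of P_j. So part (b) acts exactly once in each undo interval and exactly once in each redo interval. It applies the factors of (1) in the required order, and the data becomes Λ(n+1_e)φ_{he}.

In the last of these ticks, part (c) increments n_e and resets the timer. By (2), exactly Φ(n+1_e) ticks have then elapsed. ∎

After N moves a term is inactive, and only its timer changes. By (2), every term finishes within T ticks. The final state is

$$\sum_{h\in E^N}|n(h),\;T-\Phi(n(h))\rangle\otimes\Lambda(n(h))\varphi_h .$$

Three operations complete the circuit.

1. Erase the timer, which is a function of n. This takes O(L²) gates.
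2. Apply Λ(n)^{−1}. This takes O(2^L) gates.
3. Replace n by the head positions. By Lemma 5, each sum n_{i,+}+n_{i,−} has the same known value in all nonzero terms. So n and p(n) determine each other, and (B2) does this with O(L) gates.

The result is (4), which equals ιU^tψ. Reading the even slots and halving the positions gives U^tψ. All other registers hold fixed basis values, which NOT gates reset to zero.

There are O(2^L+L²) = O(t) qubits and T = O(t) copies of G_M. The explicit description above lists the gates in time t polylog t.

For Clifford+T, decompose G_M into O(1) CNOT and one-qubit gates. A one-qubit gate can be approximated within δ by O(log(1/δ)) Clifford+T gates with O(1) ancillas [12]. Taking δ = Θ(ε/t) proves the last claim. ∎

## 4. Proof of Theorem 2

We first turn C_t into a fixed list of instructions for two tapes of qubits and a constant-size processor. An instruction does one of three things:

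- it moves a head by one square;
- it swaps a scanned qubit with a processor qubit;
- it applies one of the gates of Theorem 1 inside the processor.

**Layout.** One track of tape 1 holds the slots in order of their index, using O(1) squares per index. A second track holds the remaining O(L²) qubits near the origin. The input and output are encoded in this format. Tape 2 starts at zero.

**Instructions.** Every gate outside the rotations acts within distance O(L²) of the origin, so it takes O(L²) instructions.

To perform a controlled rotation ρ_{i,j}^{±1}, first fetch its control qubit. Sweep across I_{j+1}, moving the slots of array i to tape 2 by controlled swaps. Then move them back in rotated order, using two more sweeps. Finally, return the control qubit and the heads. This takes O(2^j+L²) instructions and leaves tape 2 at zero.

By (3), the whole list has length t polylog t.

The instruction with a given index can be computed in time polylog t. To see this, pad the list so that the work common to all ticks takes a fixed number a of instructions, and level j takes a fixed number a_j. Tick τ then starts at index

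$$a\tau+\sum_j a_j\lceil\tau/P_j\rceil .$$

Binary search finds the tick. Arithmetic then finds the position within a sweep or within a subcircuit of size O(L²). The final cleanup consists of the same kinds of pieces.

**The machine.** On further tracks of tape 1, next to its head, the QTM carries a classical record containing t and an instruction index z. It repeats the following steps.

1. Compute instruction z into the finite control.
2. Execute it. If it moves head 1, shift the record by one square as well.
3. Uncompute the instruction and increment z.

By the synchronization theorem [5, Theorem 4.3], a length-preserving bijection that is polynomial-time computable in both directions can be computed in place by a reversible one-tape machine. That machine runs in polynomial time and returns its head to the starting square. This covers steps 1 and 3. Shifting the record is a reversible sweep. The composition and looping constructions of [5, §4] join these pieces.

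Each iteration takes polylog t steps. The record and the head positions never depend on the quantum data.

The resulting transition rule is a local partial isometry followed by a move determined by the new control state. Extending the partial isometry to a unitary gives a unidirectional QTM. This proves (a).

For (b), the description of M lists the register sizes and a decomposition of G_M into CNOT and one-qubit gates. By Lemma 5 and the usual decomposition into two-level unitaries, these gates can be taken to have algebraic entries.

The Solovay–Kitaev algorithm [8] approximates each of them within Θ(ε/t) by a Clifford+T word. Both the length of the word and the time to compute it are O(polylog(t/ε)). Substitute these words into the instruction list. The instruction set is now independent of M, so one machine executes all such lists. ∎

## 5. Proof of Theorem 3

Each head now moves by a vector in {−1,0,1}^d. Initially the heads are at the origin, and each tape has at most t nonblank cells, all in [−t,t]^d. We encode a tape by the sorted list of its nonblank cells, padded to a fixed length.

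Lemma 5 applies with kd coordinates in place of k. A move type e now specifies a tape, an axis and a sign. Along every path, each tape has at most t+N nonblank cells.

Let J = ⌊(log₂ t)/d⌋, and let I_j be the cube {u ∈ ℤ^d : ‖u‖_∞ < 2^j}. We use only levels 0,…,J, and replace v(x) by min{v(x),J}.

For j < J, the operator Λ_j(n) rotates I_{j+1} along each axis as before. This costs O(2^{jd}) gates.

The operator Λ_J(n) splits each tape's list into two parts. The first is a dense array for the translate of I_J whose centre has coordinates

$$2^J\big(\lfloor n_+/2^J\rfloor-\lfloor n_-/2^J\rfloor\big),$$

where n_± are the two counters of the relevant axis. The second is the sorted list of nonblank cells outside this cube.

For fixed n this map is injective. To compute it, add one record for each cell of the cube and sort by coordinates. Then copy symbols between adjacent records with equal coordinates, and sort again to separate the two parts. To invert it, attach coordinates to the array entries, discard blanks, and sort.

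The cube has O(t) cells. Sorting networks [2] and (B2) therefore implement Λ_J(n) with t polylog t gates.

The induction in Lemma 6 now starts at j = J. Equations (1) and (2) and Lemma 7 hold with the same proofs. The gate count becomes

$$O(TL^2)+\sum_{j<J}\lceil T/P_j\rceil\,O(2^{jd})+\lceil T/P_J\rceil\,t\,\mathrm{polylog}\,t\;\le\; t^{2-1/d}\,\mathrm{polylog}\,t .\qquad∎$$

## 6. Proof of Theorem 4

### 6.1 The on-line model

The *ideal device* has a tape of bits, initially zero, and a head at 0. Its *port* holds a command c ∈ {left, stay, right, flip} and an answer bit. In each round, the device executes c and then XORs the scanned bit into the answer bit. This permutation of basis states extends to a unitary. Between rounds, a *user* acts arbitrarily on the port and on private registers.

An *on-line simulation* is a sequence of unitary circuits C_1,…,C_t, made of arbitrary gates of bounded arity. They act on the port and on a memory of any size, which starts in a fixed pure state. Garbage is allowed.

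The simulation has *error ε* if every user's final state is within trace distance ε of its final state with the ideal device.

If only classical commands have to be answered correctly, O(t log t) gates suffice by [16]. For quantum users, O(t²) gates suffice with no error, by shifting the whole tape in every round. So the bound in Theorem 4 is tight for ε = 0.

The idea of the proof is that coherence makes the memory almost independent of history. The operators of a single round can then be iterated to read a long stretch of tape, so that round must touch many qubits.

### 6.2 Coherence

For a command c and an answer a, define the memory operator

$$K_s(c,a)=\langle c,a|\,C_s\,|c,0\rangle .$$

It acts only on the set J_s of memory qubits touched by C_s. For each c,

$$\sum_a K_s(c,a)^\dagger K_s(c,a)\le I .\tag{5}$$

Let h = (c_1,…,c_s) be a command sequence with correct answers a_1,…,a_s. Put

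$$g(h)=K_s(c_s,a_s)\cdots K_1(c_1,a_1)\,|\mathrm{init}\rangle .$$

Then ‖g(h)‖ ≤ 1. Suppose h and h′ have the same length and lead to the same tape contents and head position. We claim that

$$\mathrm{Re}\,\langle g(h),g(h')\rangle\ge1-2\varepsilon .\tag{6}$$

Consider a user who prepares a qubit in |+⟩ and issues h or h′ according to its value. After each round, the user moves the port's contents to a fresh private register and XORs away the expected command and answer. Later rounds receive dummy commands.

With the ideal device, these private registers end in |+⟩|0⋯0⟩. With the simulation, that outcome has probability ‖g(h)+g(h′)‖²/4. This must be at least 1−ε, which gives (6).

### 6.3 Most rounds have small defect

Let ℓ = ⌊t/4⌋. Choose x ∈ {0,1}^ℓ and a position in {0,…,ℓ−1}, uniformly and independently. Use the first 3ℓ commands to write x on cells 0,…,ℓ−1 and move to that position.

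In each of the next ℓ rounds, choose uniformly from left, stay and right. Replace any move that would leave the interval by stay. We identify these three commands with −1, 0 and 1.

For 3ℓ ≤ s ≤ 4ℓ, the position p_s is uniform and independent of x. Let g_s be the vector g of the first s commands, and define

$$u_s(x,p)=\mathbb E[\,g_s\mid x,\ p_s=p\,].$$

Averaging (6) over two independent histories gives

$$1-2\varepsilon\le\|u_s(x,p)\|^2\le1 .\tag{7}$$

Fix s with 3ℓ < s ≤ 4ℓ. For a move c from p that stays in the interval, write

$$u=u_{s-1}(x,p),\qquad u'=u_s(x,p+c),\qquad K=K_s(c,x_{p+c}).$$

Define the *defect*

$$\Delta_s(x,p,c)=\|u\|^2+\|u'\|^2-2\,\mathrm{Re}\,\langle u',Ku\rangle .$$

Since K is a contraction,

$$\|Ku-u'\|^2\le\Delta_s(x,p,c),\qquad \|K^\dagger u'-u\|^2\le\Delta_s(x,p,c).\tag{8}$$

Given (x,p_{s−1}), the next command is independent of the history. Averaging over the random process therefore gives

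$$\mathbb E\langle u',Ku\rangle=\mathbb E\langle u',Kg_{s-1}\rangle=\mathbb E\langle u',g_s\rangle=\mathbb E\|u'\|^2 .$$

So the mean defect is

$$\delta_s=\mathbb E\,\Delta_s=\mathbb E\|u_{s-1}\|^2-\mathbb E\|u_s\|^2 .$$

These numbers are nonnegative by (8). Their sum telescopes, and is at most 2ε by (7). Hence at least ℓ/2 rounds have δ_s ≤ 4ε/ℓ.

### 6.4 A round with small defect touches many qubits

Fix such a round s, and write u(x,p) = u_{s−1}(x,p). Define operators on J_s by

$$B_a=K_s(0,a)^\dagger K_s(1,a),\qquad a\in\{0,1\}.$$

By (5), Σ_a B_a†B_a ≤ I. By (8), for 0 ≤ p ≤ ℓ−2,

$$\|B_{x_{p+1}}u(x,p)-u(x,p+1)\|\le\eta(x,p):=\sqrt{\Delta_s(x,p,1)}+\sqrt{\Delta_s(x,p+1,0)} .\tag{9}$$

Each legal pair (p,c) has probability at least 1/(3ℓ). Hence Σ_p 𝔼_x η(x,p)² ≤ 6ℓδ_s. By Cauchy–Schwarz,

$$\sum_p\mathbb E_x\,\eta(x,p)\le\ell\sqrt{6\delta_s}.$$

Put

$$m=\Big\lfloor\min\Big\{\frac{\ell}{2},\ \frac1{40}\sqrt{\ell/\varepsilon}\Big\}\Big\rfloor ,$$

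with m = ⌊ℓ/2⌋ if ε = 0. There are ℓ−m ≥ ℓ/2 starting positions p with p+m ≤ ℓ−1. By averaging, one of them satisfies

$$\mathbb E_x\sum_{i=0}^{m-1}\eta(x,p+i)\le2m\sqrt{6\delta_s}\le\frac{\sqrt{24}}{20}<\frac14 .$$

Fix this p. Let y = (x_{p+1},…,x_{p+m}) and B_y = B_{y_m}⋯B_{y_1}. The B_a are contractions, so iterating (9) and using (7) gives

$$\mathbb E_x\|B_y\,u(x,p)\|\ge\sqrt{1-2\varepsilon}-\frac14>\frac14 .$$

On the other hand, y is uniform and Σ_y B_y†B_y ≤ I. Taking traces on J_s, as in Nayak's dimension bound [14], we get

$$\frac1{16}<\mathbb E_x\|B_y\,u(x,p)\|^2\le2^{-m}\sum_y\mathrm{Tr}\,B_y^\dagger B_y\le2^{|J_s|-m}.$$

Thus |J_s| > m−4 in at least ℓ/2 rounds. The gates have bounded arity, so for large t there are Ω(ℓm) = Ω(t·min{t, √(t/ε)}) gates in total. ∎

The circuit of Theorem 1 avoids this bound because it has no global rounds. Its branches take their s-th step at different moments, and Φ synchronizes only as much as interference needs.

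## References

1. A. Ambainis. Quantum walk algorithm for element distinctness. *SIAM J. Comput.* 37, 2007.
2. K. Batcher. Sorting networks and their applications. *AFIPS Spring Joint Computer Conference*, 1968.
3. A. Belovs, S. Jeffery, D. Yolcu. Taming quantum time complexity. *Quantum* 8, 2024. arXiv:2311.15873.
4. C. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.
5. E. Bernstein, U. Vazirani. Quantum complexity theory. *SIAM J. Comput.* 26, 1997.
6. D. Berry, A. Childs, R. Cleve, R. Kothari, R. Somma. Exponential improvement in precision for simulating sparse Hamiltonians. *STOC*, 2014.
7. K. Chardonnet, E. Hainry, R. Péchoux, T. Vinet. Quantum term rewrite systems: applications to complexity analysis. arXiv, July 2026.
8. C. Dawson, M. Nielsen. The Solovay–Kitaev algorithm. *Quantum Inf. Comput.* 6, 2006.
9. Y. Gurevich, A. Blass. Simple circuit simulations of classical and quantum Turing machines. arXiv:2111.10830.
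10. E. Hainry, R. Péchoux, M. Silva. Branch sequentialization in quantum polytime. *FSCD*, 2025.
11. F. Hennie, R. Stearns. Two-tape simulation of multitape Turing machines. *J. ACM* 13, 1966.
12. V. Kliuchnikov, D. Maslov, M. Mosca. Asymptotically optimal approximation of single qubit unitaries by Clifford and T circuits using a constant number of ancillary qubits. *Phys. Rev. Lett.* 110, 2013.
13. A. Molina, J. Watrous. Revisiting the simulation of quantum Turing machines by quantum circuits. *Proc. R. Soc. A* 475, 2019. arXiv:1808.01701.
14. A. Nayak. Optimal lower bounds for quantum automata and random access codes. *FOCS*, 1999.
15. H. Nishimura, M. Ozawa. Computational complexity of uniform quantum circuit families and quantum Turing machines. *Theoret. Comput. Sci.* 276, 2002. arXiv:quant-ph/9906095.
16. N. Pippenger, M. Fischer. Relations among complexity measures. *J. ACM* 26, 1979.
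17. Q. Wang, M. Ying. Quantum random access stored-program machines. arXiv:2003.03514.
18. T. Yamakami. A foundation of programming a multi-tape quantum Turing machine. *MFCS*, 1999. arXiv:quant-ph/9906084.
19. A. Yao. Quantum circuit complexity. *FOCS*, 1993.
20. C. Yuan, M. Carbin. Tower: data structures in quantum superposition. *OOPSLA*, 2022. arXiv:2205.10255.
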